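\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label={\normalfont(\arabic*)}}
\newcommand{\form}[1]{{\langle #1 \rangle}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Pfister divisors in Witt kernels of function fields of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ and $q$ be anisotropic quadratic forms over a field $F$ of characteristic $\neq 2$, with $2^s<\dim p\leq 2^{s+1}$ and $q$ hyperbolic over $F(p)$. Scully proved that the dimension of $q$ and all but the last of its higher Witt indices are multiples of $2^{s+1}$, and asked whether $q$ must be divisible by an $(s+1)$-fold Pfister form. We show that the answer is negative, and that there need not be any Pfister divisor whose size grows with $s$. In characteristic $0$, for a generic $p$ of any dimension $\geq 5$, we construct a form $q$ which is not divisible by a $3$-fold Pfister form over any extension field in which it stays anisotropic. This is optimal, since a $2$-fold divisor always exists. We also show that the answer is positive for sums of three Pfister forms from the Witt kernel, by extending the Elman--Lam linkage theorem from pairs to triples.
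\end{abstract}

\section{Introduction}\label{secintro}

Let $p$ be an anisotropic quadratic form of dimension $\geq 2$ over a field $F$ of characteristic $\neq 2$, and let $F(p)$ be the function field of its projective quadric. A basic problem in the algebraic theory of quadratic forms is to describe the anisotropic forms which become hyperbolic over $F(p)$, that is, the Witt kernel $W(F(p)/F)$. When $p$ is a neighbour of a Pfister form $\pi$, Arason and Pfister \cite{AP} showed that these are exactly the anisotropic multiples of $\pi$. For other $p$, the problem was taken up by Fitzgerald \cite{Fitzgerald1,Fitzgerald2}, but no general description is known.

Scully \cite{Scully1} discovered that every Witt kernel behaves numerically like that of a Pfister form. Write $2^s<\dim p\leq 2^{s+1}$, and let $q$ be an anisotropic form in $W(F(p)/F)$. Then $2^{s+1}$ divides $\dim q$, and also divides every higher Witt index of $q$ with the possible exception of the last \cite[Cor.~1.4, Thm.~3.4]{Scully1}. Multiples of $(s+1)$-fold Pfister forms have these same properties, which led him to the following question.

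\begin{question}[{\cite[\S 3.1]{Scully1}}]\label{question}
In this situation, is $q$ divisible by an $(s+1)$-fold Pfister form?
\end{question}

The answer is positive if $p$ is a Pfister neighbour or if $\dim p\leq 4$. It is also positive for quasilinear forms in characteristic $2$, by work of Hoffmann and Laghribi (see \cite[\S 4]{Scully2}). The degree of $q$ is always at least $s+1$. When equality holds, Scully gave a positive answer for $\dim p\leq 16$, and he expected one in all dimensions. In higher degrees he doubted the statement, but had no counterexample.

One might hope that a weaker statement survives. There could be an $r$-fold Pfister divisor with $r$ tending to infinity with $s$. Alternatively, a divisor could appear over a suitable extension of $F$, just as every anisotropic form of dimension $2^s+1$ becomes an anisotropic Pfister neighbour over some extension \cite{Hoffmann}. Our main result rules out both possibilities.

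\begin{theorem}\label{thmmain}
Let $k$ be a field of characteristic $0$, let $d\geq 5$, and write $2^s<d\leq 2^{s+1}$. Consider the generic form $p=\form{1,x_1,\dots,x_{d-1}}$ over $k(x_1,\dots,x_{d-1})$. There exist a finitely generated purely transcendental extension $F$ of this field and an anisotropic form $q$ over $F$ with the following properties.
\begin{enumerate}
\item The form $q_{F(p)}$ is hyperbolic.
\item The degree of $q$ is $s+2$.
\item If $K/F$ is any field extension such that $q_K$ is anisotropic, then $q_K$ is not divisible by a $3$-fold Pfister form.
\end{enumerate}
\end{theorem}

The number $3$ cannot be lowered. Indeed, as soon as $\dim p\geq 3$, every anisotropic element of $W(F(p)/F)$ is divisible by the $2$-fold Pfister form attached to any ternary subform of $p$. The bound $d\geq 5$ is optimal for the same reason, and $s+2$ is the first degree beyond the one in which a positive answer is expected. Thus Scully's divisibility theorem cannot be explained by Pfister divisors, even after scalar extension.

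A form of degree $s+2$ has last higher Witt index $2^{s+1}$. Combining Theorem \ref{thmmain} with Scully's theorem therefore gives the following.

\begin{corollary}\label{corindices}
For every $m$, there is an anisotropic form whose higher Witt indices are all divisible by $2^m$, but which does not become an anisotropic multiple of a $3$-fold Pfister form over any field extension.
\end{corollary}

For comparison, Vishik has constructed a form whose higher Witt indices are even, but which has no binary divisor over its base field (see \cite{Totaro}).

Our counterexamples are sums of Pfister forms which contain $p$. Elman and Lam \cite{EL} proved that two anisotropic Pfister forms $\tau_1,\tau_2$ satisfy $\mathfrak{i}_W(\tau_1\perp-\tau_2)=2^r$, where $r$ is maximal such that they have a common $r$-fold Pfister divisor. It follows that two summands can never give a counterexample. We prove the analogous formula for three forms, in every characteristic $\neq 2$.

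\begin{theorem}\label{thmtriple}
Let $\tau_1,\tau_2,\tau_3$ be anisotropic Pfister forms over $F$, and let $r\geq 0$ be maximal such that they have a common $r$-fold Pfister divisor. Then the form
$$\tau_1\perp t\,\tau_2\perp -(1+t)\,\tau_3$$
has Witt index exactly $2^r$ over the rational function field $F(t)$.
\end{theorem}

Hence Question \ref{question} has a positive answer for sums of at most three scaled Pfister forms from the Witt kernel (Corollary \ref{corthree}). Six summands suffice for a counterexample, for every $s\geq 2$ (Corollary \ref{corsix}).

The proof of Theorem \ref{thmmain} starts from work of Chapman and Tignol \cite{CT}. Building on \cite{Chapman}, they used a valuation with residue characteristic $2$ to show that a certain family of $2^n$ Pfister forms over $\mathbb{C}(x_1,\dots,x_n)$ has no common slot. We use their forms and their valuation, and add two things. First, large subfamilies have a large common subform. Second, a further valuation on the residue field determines exactly how large a common Pfister divisor of a subfamily can be (Theorem \ref{thmexact}). This gives counterexamples which persist over extensions of odd degree. To reach arbitrary extensions, we use the detection of odd-degree points by Pfister forms, due to Vishik \cite{Vishik} and based on \cite{CTL,HI}. The Amer--Brumer theorem, which underlies Theorem \ref{thmtriple}, has been applied to triples of Pfister forms before, under hypotheses on the ground field \cite{Becher,CDL}.

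The method has two limits. It gives no counterexample in odd characteristic, and it says nothing about forms of degree $s+1$. We end the introduction with the smallest of our examples.

\begin{example}\label{exsmall}
Let $p=\form{1,x_1,x_2,x_3,x_4}$ and $\tau_0=\bigotimes_{i=1}^4\form{1,x_i}$. Let $m_1,\dots,m_5$ be the monomials
$$x_1x_2x_3,\quad x_1x_2x_4,\quad x_1x_3x_4,\quad x_2x_3x_4,\quad x_1x_2x_3x_4 .$$
For each $j$, choose a variable $x_i$ dividing $m_j$, and define $\tau_j$ by replacing the factor $\form{1,x_i}$ of $\tau_0$ with $\form{1,m_j-1}$. All six forms $\tau_j$ contain $p$. The $96$-dimensional form
$$q=t_0\tau_0\perp t_1\tau_1\perp\dots\perp t_5\tau_5$$
over $F=\mathbb{Q}(x_1,\dots,x_4,t_0,\dots,t_5)$ is anisotropic and becomes hyperbolic over $F(p)$. It has no $3$-fold Pfister divisor over $F$, or over any extension of odd degree. This is the case $s=2$ of Corollary \ref{corsix}.
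\end{example}

\noindent{\bf Conventions.} Fields have characteristic $\neq 2$, except for the residue fields of \S\ref{secproof}. Quadratic forms are non-degenerate unless stated otherwise. The bilinear form $B$ of a quadratic form $\varphi$ is normalized by $B(y,y)=\varphi(y)$. We say that $\varphi$ is \emph{divisible} by $\pi$ if $\varphi\simeq\pi\otimes\theta$ for some form $\theta$.

\section{Background on Pfister forms and valuations}\label{secprelim}

Our general references are \cite{EKM,Lam}. We write $D(\varphi)$ for the set of non-zero values of a form $\varphi$, and $\mathfrak{i}_W(\varphi)$ for its Witt index. The \emph{degree} of a non-hyperbolic form is the largest $n$ for which its Witt class lies in $I^n(F)$; this agrees with Knebusch's degree by \cite{OVV}. An anisotropic $n$-fold Pfister form has degree $n$.

\subsection{Pfister multiples}
An $r$-fold Pfister form is a product $\form{1,a_1}\otimes\dots\otimes\form{1,a_r}$. Such a form is either anisotropic or hyperbolic, and each of its non-zero values is a similarity factor.

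\begin{lemma}\label{lempfister}
Let $\pi$ be an anisotropic Pfister form over $F$.
\begin{enumerate}
\item Suppose that $\dim\pi\geq 2$, and let $\rho$ be a neighbour of $\pi$. An anisotropic form is divisible by $\pi$ if and only if it is hyperbolic over $F(\rho)$. In particular, an anisotropic Pfister form containing $\rho$ is divisible by $\pi$.
\item If $\varphi$ is divisible by $\pi$ and $c\in D(\varphi)$, then $\varphi\simeq c\pi\perp\varphi'$ with $\varphi'$ divisible by $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), see \cite[Cor.~23.6, Rem.~23.11]{EKM}. For (2), write $\varphi\simeq\pi\otimes\form{c_1,\dots,c_m}$ and $c=\sum c_i\pi(y_i)$. Replacing $c_i$ by $c_i\pi(y_i)$ whenever $\pi(y_i)\neq 0$, we may assume that $\form{c_1,\dots,c_m}$ represents $c$. The claim follows.
\end{proof}

\subsection{Rational function fields}
We need two classical results.

\begin{theorem}[{Cassels--Pfister, see \cite[Thm.~17.12]{EKM}}]\label{thmCP}
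Let $\varphi$ and $\chi$ be forms over $F$ with $\varphi$ anisotropic, and let $y$ be a generic vector of $\chi$. If $\varphi$ represents $\chi(y)$ over $F(y)$, then $\chi$ is a subform of $\varphi$.
\end{theorem}

By homogenizing, if $\varphi$ represents $\chi(y)+c$ over $F(y)$ for some $c\in F^*$, then $\chi\perp\form{c}$ is a subform of $\varphi$. Another standard consequence is that if $\varphi$ is anisotropic and hyperbolic over $F(p)$, and both $\varphi$ and $p$ represent $1$, then $p$ is a subform of $\varphi$.

\begin{theorem}[{Amer \cite{Amer}, see \cite[Thm.~2.2]{Leep}}]\label{thmAmer}
Let $\psi_0$ and $\psi_1$ be possibly degenerate quadratic forms on the same $F$-vector space. If $\psi_0+t\psi_1$ vanishes on a $j$-dimensional subspace over $F(t)$, then $\psi_0$ and $\psi_1$ vanish on a common $j$-dimensional subspace over $F$.
\end{theorem}

\subsection{Extensions of odd degree}
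We refer to \cite{EP} for valuation theory. We use freely Springer's theorems on extensions of odd degree and on residue forms.

\begin{lemma}\label{lemodd}
Let $K'/K$ be a separable field extension of odd degree. Every valuation of $K$ has an extension to $K'$ whose ramification index and residue degree are both odd.
\end{lemma}

\begin{proof}
Let $K^h$ be a henselization of $K$. The algebra $K'\otimes_KK^h$ is a product of fields, and one of them has odd degree over $K^h$. For the corresponding valuation of $K'$, the product of the ramification index and the residue degree divides this degree, by Ostrowski's theorem.
\end{proof}

\section{Witt kernels without large Pfister divisors}\label{seckernels}

In this section, $k$ is a field of characteristic $0$. We state an exact formula for the Pfister divisors of certain forms (Theorem \ref{thmexact}), and deduce Theorem \ref{thmmain} from it. The formula itself is proved in \S\ref{secproof}.

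\subsection{The Chapman--Tignol forms}\label{subsecforms}
Let $x_1,\dots,x_n$ be variables over $k$, and put $U=\Ftwo^n$. For $u\in U$, let $x^u$ be the corresponding squarefree monomial. For a subset $S\subseteq U$, put
$$p_S=\mathop{\perp}_{u\in S}\form{x^u}.$$
If $V$ is an $r$-dimensional subspace of $U$, then $p_V$ is an $r$-fold Pfister form. Set $\tau_0=p_U$. For $0\neq e\in U$, choose a hyperplane $V_e\subset U$ not containing $e$, and set
\begin{equation}\label{eqtau}
\tau_e=p_{V_e}\otimes\form{1,x^e-1}=\mathop{\perp}_{u\in V_e}x^u\form{1,x^e-1}.
\end{equation}
Up to signs, these are the $n$-fold Pfister forms of \cite{CT}. The form $\form{1,x^e-1}$ represents $x^e$, so the isometry class of $x^u\form{1,x^e-1}$ depends only on $u$ modulo $e$. In particular, $\tau_e$ does not depend on the choice of $V_e$.

\begin{lemma}\label{lemsubform}
Let $0\neq e\in U$.
\begin{enumerate}
\item If $V\subset U$ is a subspace with $e\notin V$, then $p_V$ divides $\tau_e$ and $\tau_0$.
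\item If $S\subseteq U$ and $e\notin S+S$, then $p_S$ is a subform of $\tau_e$ and of $\tau_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions about $\tau_0$ are clear. For (1), choose $V_e$ containing $V$. For (2), the summand of \eqref{eqtau} indexed by $u$ represents both $x^u$ and $x^{u+e}$. The elements of $S$ are distinct modulo $e$, so the coefficients of $p_S$ are represented by distinct summands.
\end{proof}

Let $\cE\subseteq U\setminus\{0\}$ have at least two elements, and put $\cE_0=\cE\cup\{0\}$. Adjoin a new variable $t_e$ for each $e\in\cE_0$, and define
$$q_\cE=\mathop{\perp}_{e\in\cE_0}t_e\tau_e\qquad\text{over}\qquad F=k(x_1,\dots,x_n)(t_e:e\in\cE_0).$$
If $|S|\geq 2$ and $\cE$ is disjoint from $S+S$, then $q_\cE$ is hyperbolic over $F(p_S)$, by Lemma \ref{lemsubform}(2).

\begin{theorem}\label{thmexact}
Let $F'/F$ be a finite extension of odd degree. Then $q_\cE$ is anisotropic over $F'$. It is divisible over $F'$ by an $r$-fold Pfister form if and only if $U$ has an $r$-dimensional subspace disjoint from $\cE$.
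\end{theorem}

\subsection{Counterexamples over extensions of odd degree}\label{subsecodd}
Fix $d\geq 5$ and $j\geq 0$, and take $U=\Ftwo^{d-1}\times\Ftwo^j$. Let $S_0\subset\Ftwo^{d-1}$ consist of $0$ and the standard basis vectors, and put $S=S_0\times\Ftwo^j$. Then $p=p_S$ is the product of the generic form $\form{1,x_1,\dots,x_{d-1}}$ and a generic $j$-fold Pfister form. The set $S_0+S_0$ consists of the vectors with at most two non-zero coordinates.

\begin{corollary}\label{corgeneric}
Every anisotropic element of $W(F(p)/F)$ has a $(j+2)$-fold Pfister divisor. For $\cE=U\setminus(S+S)$, the form $q_\cE$ lies in $W(F(p)/F)$, and has no $(j+3)$-fold Pfister divisor over any extension of odd degree.
\end{corollary}

\begin{proof}
The form $p$ contains the product of $\form{1,x_1,x_2}$ and a $j$-fold Pfister form. This is a neighbour of a $(j+2)$-fold Pfister form, so the first assertion follows from Lemma \ref{lempfister}(1).

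A subspace of $U$ disjoint from $\cE$ projects onto a subspace $V\subseteq S_0+S_0$. By Theorem \ref{thmexact}, it suffices to show that $\dim V\leq 2$. The non-zero elements of $S_0+S_0$ correspond to the edges of the complete graph on $S_0$. The sum of two distinct edges is an edge only if they meet, and it is then the third side of their triangle. So any two edges in $V$ meet, and $V$ contains a triangle if $\dim V\geq 2$. An edge meeting all three sides of a triangle is one of those sides. Hence $\dim V\leq 2$.
\end{proof}

Given $2\leq r\leq s$, take $j=r-2$ and $d=2^{s-j}+1$. Then $2^s<\dim p\leq 2^{s+1}$, and the largest Pfister divisor that the Witt kernel of $p$ guarantees is exactly $r$-fold. If we only wish to exclude $(s+1)$-fold divisors, much smaller forms suffice.

\begin{corollary}\label{corsix}
Let $s\geq 2$, and take $d=5$ and $j=s-2$, so that $\dim p=5\cdot 2^{s-2}$. There is an anisotropic form of dimension $6\cdot 2^{s+2}$ and degree $s+2$ in $W(F(p)/F)$ which has no $(s+1)$-fold Pfister divisor over any extension of odd degree. It is an orthogonal sum of six scaled Pfister forms containing $p$.
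\end{corollary}

\begin{proof}
Let $\cE$ consist of the five vectors of $\Ftwo^4\times\{0\}$ with at least three non-zero coordinates. It is disjoint from $S+S$. The five vectors have sum $0$, so no linear form takes the value $1$ on all of them. Thus every hyperplane of $U=\Ftwo^{s+2}$ meets $\cE$, and Theorem \ref{thmexact} excludes $(s+1)$-fold divisors of $q_\cE$.

Clearly $q_\cE\in I^{s+2}(F)$. Over the iterated Laurent series field $k((x_1))\cdots((x_{s+2}))$, the element $1-x^e$ is a square for every $e\neq 0$. There, $\tau_e$ is hyperbolic for $e\in\cE$, while $\tau_0$ is anisotropic. Hence $q_\cE\notin I^{s+3}(F)$.
\end{proof}

We can also reach degree $s+2$ while excluding all $3$-fold divisors.

\begin{proposition}\label{propdegree}
Let $d$, $s$ and $p$ be as in Theorem \ref{thmmain}. Over some finitely generated purely transcendental extension $F_1$ of $k(x_1,\dots,x_{d-1})$, there is an anisotropic form $q_0\in W(F_1(p)/F_1)$ of degree $s+2$ which has no $3$-fold Pfister divisor over any extension of odd degree.
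\end{proposition}

\begin{proof}
For $d=5$, this is Corollary \ref{corsix}. Assume that $d\geq 6$, so that $d-1\geq s+3$. Take $j=0$ above, and put $F_0=k(x_1,\dots,x_{d-1})$.

We first find an anisotropic $(s+2)$-fold Pfister form in the Witt kernel. Choose a linear map $U\to\Ftwo^{s+1}$ which is injective on $S$. It is surjective, because $|S|>2^s$. Let $U_0$ be its kernel, let $V$ be a complement of $U_0$, and put $L=F_0(\sqrt{x^u}:u\in U_0)$. Then $p_L$ is a subform of $(p_V)_L$. The latter is anisotropic, since its coefficients have distinct values modulo $2$ for a monomial valuation of $L$. Let $\nu(y)$ be the norm of the generic element of $L/F_0$, and set
$$\sigma=p_V\otimes\form{1,-\nu(y)}\qquad\text{over }F_0(y).$$
The polynomial $\nu$ is irreducible, and the function field of $\{\nu=0\}$ is purely transcendental over $L$. Taking residues along $\nu$ shows that $\sigma$ is anisotropic. On the other hand, $p_V$ is hyperbolic over $L(y)(p)$. By Scharlau's norm principle \cite[Ch.~VII, \S 4]{Lam}, $\nu(y)$ is therefore a similarity factor of $p_V$ over $F_0(y)(p)$. So $\sigma$ is hyperbolic over that field.

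Now construct $F$ and $q_\cE$ as in Corollary \ref{corgeneric}, with $k(y)$ in place of $k$. Let $z$ be a new variable, and put
$$q_0=q_\cE\perp z\sigma\qquad\text{over }F_1=F(z).$$
This form is anisotropic and lies in the Witt kernel. Since $q_\cE\in I^{d-1}\subseteq I^{s+3}$, it has degree $s+2$.

Suppose that a $3$-fold Pfister form $\pi$ divides $q_0$ over an extension of odd degree. Extend the $z$-adic valuation as in Lemma \ref{lemodd}, and complete. The residue field $F'$ has odd degree over $F$, and the two residue forms of $q_0$ are $(q_\cE)_{F'}$ and a scalar multiple of $\sigma_{F'}$. They are anisotropic and have different dimensions, so $q_0$ has no similarity factor of odd valuation. Hence $\pi$ has unit coefficients up to squares. Its residue form is then a $3$-fold Pfister divisor of $(q_\cE)_{F'}$, contradicting Corollary \ref{corgeneric}.
\end{proof}

\subsection{Arbitrary extensions}\label{subsecarbitrary}
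The next lemma is due to Vishik \cite{Vishik}. It combines results of Colliot-Th\'el\`ene--Levine \cite{CTL} and Hoffmann--Izhboldin \cite{HI}. We include the short proof.

\begin{lemma}\label{lemVishik}
Let $Y$ be a projective scheme over a field $F$, with no closed point of odd degree. There exist a finitely generated purely transcendental extension $E/F$ and an anisotropic Pfister form $\tau$ over $E$ which is hyperbolic over every extension $K/E$ with $Y(K)\neq\emptyset$. The dimension of $\tau$ may be taken arbitrarily large.
\end{lemma}

\begin{proof}
After a Veronese embedding, $Y\subset\PP^l$ is the zero locus of non-zero, possibly degenerate quadratic forms $f_0,\dots,f_m$ with $m\geq 1$. Consider $\psi=\sum t_if_i$ over $F(t_0,\dots,t_m)$. It is isotropic over every extension in which $Y$ has a point.

We claim that $\psi$ is anisotropic. Let $Z\subset\PP^l\times\PP^m$ be the hypersurface $\psi=0$. The complement of $Y\times\PP^m$ in $Z$ is a projective bundle over $\PP^l\setminus Y$. Hence $\mathrm{CH}_m(Z)$ is generated by the image of $\mathrm{CH}_m(Y\times\PP^m)$ and by monomials in the two hyperplane classes. Each of these generators pushes forward to an even multiple of $[\PP^m]$: the former by the hypothesis on $Y$, and the latter because $\psi$ has degree $2$. So $Z\to\PP^m$ has no rational section, which proves the claim.

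It remains to embed a scalar multiple of $\psi$ in an anisotropic Pfister form over a purely transcendental extension. Scale $\psi$ so that it represents $1$, and add its coefficients one at a time. Suppose that $\psi'\perp\form{c}$ is a subform of $\psi$, and that $\tau'\simeq\psi'\perp\chi$ is an anisotropic Pfister form. For a generic vector $y$ of $\chi$, put
$$\tau''=\tau'\otimes\form{1,c-\chi(y)}.$$
This form contains $\psi'\perp\chi\perp\form{c-\chi(y)}$, and hence contains $\psi'\perp\form{c}$. If $\tau''$ were isotropic, then $\tau'$ would represent $\chi(y)-c$, so that $\chi\perp\form{-c}$ would be a subform of $\tau'$ by Theorem \ref{thmCP}. Witt cancellation would give $-c\in D(\psi')$, contradicting the anisotropy of $\psi$. This completes the induction. Finally, we can enlarge the resulting form by multiplying it by $\form{1,z}$ for new variables $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
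Let $F_1$ and $q_0$ be as in Proposition \ref{propdegree}. Let $X$ be the reduced affine $F_1$-scheme of finite type which parametrizes non-zero scalars $a_1,a_2,a_3,c_1,\dots,c_m$ together with an isometry
$$q_0\simeq\form{1,a_1}\otimes\form{1,a_2}\otimes\form{1,a_3}\otimes\form{c_1,\dots,c_m},\qquad m=\tfrac18\dim q_0.$$
Then $X(K)\neq\emptyset$ if and only if $(q_0)_K$ has a $3$-fold Pfister divisor. So $X$ has no closed point of odd degree.

Partition $X$ into finitely many smooth, integral, locally closed subschemes, and choose a smooth projective compactification of each. A smooth variety and a dense open subset of it have the same index \cite[\S 6]{GLL}, so these compactifications have no closed points of odd degree. By Springer's theorem, neither does the quadric $\{p=0\}$. Let $Y$ be the disjoint union of all these projective varieties. Apply Lemma \ref{lemVishik} to obtain $E/F_1$ and $\tau$, with $\dim\tau>\dim q_0$ and $\tau\in I^{s+3}(E)$. For a new variable $z$, set
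$$q=q_0\perp z\tau\qquad\text{over }F=E(z).$$
The form $q$ is anisotropic and has degree $s+2$. Since $Y$ has a point over $F(p)$, both summands of $q$ are hyperbolic there. This proves (1) and (2).

For (3), suppose that $q_K$ is anisotropic and divisible by a $3$-fold Pfister form $\pi$. Over $K(\pi)$, the forms $q_0$ and $-z\tau$ are Witt equivalent. As $\dim\tau>\dim q_0$, the Pfister form $\tau$ is isotropic over $K(\pi)$, and hence hyperbolic. So $q_0$ is hyperbolic over $K(\pi)$ as well. Since $(q_0)_K$ is anisotropic, it is divisible by $\pi$, by Lemma \ref{lempfister}(1). Thus $X(K)\neq\emptyset$, and so $Y(K)\neq\emptyset$. But then $\tau_K$ is hyperbolic, contradicting the anisotropy of $q_K$.
\end{proof}

\section{Proof of Theorem \ref{thmexact}}\label{secproof}

We keep the notation of \S\ref{subsecforms}, and write $q$ for $(q_\cE)_{F'}$. If a subspace $V\subset U$ is disjoint from $\cE$, then $p_V$ divides $q$ by Lemma \ref{lemsubform}(1). It remains to prove that $q$ is anisotropic, and to construct such a subspace from a Pfister divisor. We use two valuations.

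\begin{lemma}\label{lemvaluations}
There is a valuation $v$ of $F'$ with residue field $\kappa$ of characteristic $2$, for which all the $x_i$ and $t_e$ are units. Moreover, there is a valuation $w\colon\kappa^*\to\Gamma$ such that the values of the residues of the $x_i$ and $t_e$ are linearly independent in $\Gamma/2\Gamma$.
\end{lemma}

\begin{proof}
Extend the $2$-adic valuation of $\mathbb{Q}$ to $k$, and let $k_0$ be the residue field. The Gauss extension to $F$ has residue field $k_0(x_i,t_e)$, a rational function field over $k_0$. The lexicographic monomial valuation of this field has the property required of $w$. This settles the case $F'=F$.

In general, Lemma \ref{lemodd} gives an extension $v$ of the Gauss valuation whose residue field $\kappa$ has odd degree over $k_0(x_i,t_e)$. This residue extension is separable, since the characteristic is $2$. A second application of the lemma extends the monomial valuation to $\kappa$ with odd ramification index. Independence modulo $2$ is then preserved.
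\end{proof}

We denote residues of $v$-units by a bar, but keep the symbols $x_i$ and $t_e$ for their own residues. The squarefree monomials in the $x_i$ and $t_e$ have distinct values in $\Gamma/2\Gamma$. They are therefore linearly independent over the subfield $\kappa^2$ of squares. Consider the field
$$N=\kappa^2(x_1,\dots,x_n)=\bigoplus_{u\in U}\kappa^2x^u.$$
For $z\in N$, write $z=\sum_u z_ux^u$ with $z_u\in\kappa^2$.

Diagonalize $\tau_0$ with coefficients $x^u$ for $u\in U$. For $e\neq 0$, diagonalize $\tau_e$ as in \eqref{eqtau}, with coefficients $x^u$ and $x^u(x^e-1)$ for $u\in V_e$. In each case the coefficients are units, one of them is $1$, and their residues form a $\kappa^2$-basis of $N$. Let $H_e\subset N$ be the span of the residues of the coefficients other than $1$. For $e\neq 0$, it is spanned by $1+x^e$ and by the $x^u$ with $u\neq 0,e$. Thus
$$H_0=\{z\in N: z_0=0\},\qquad H_e=\{z\in N: z_0=z_e\}\quad(e\neq 0).$$
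It follows that
\begin{equation}\label{eqH}
H:=\bigcap_{e\in\cE_0}H_e=\bigoplus_{u\notin\cE_0}\kappa^2x^u.
\end{equation}

These choices give a diagonalization $q=\form{b_1,\dots,b_m}$ by units whose residues form a $\kappa^2$-basis of $\bigoplus_{e\in\cE_0}t_eN$. Let $y$ be a non-zero vector. Dividing $y$ by a coordinate $\lambda$ of least valuation, we find that
\begin{equation}\label{eqvalues}
q(y)=\lambda^2b,\quad\text{where $b$ is a unit and }\ \overline{b}\in\sum_{i\,:\,y_i\neq 0}\kappa^2\,\overline{b_i}.
\end{equation}
In particular, $q$ is anisotropic.

\begin{lemma}\label{lembinary}
Suppose that $\form{1,c}$ divides $q$. Then $c$ is the product of a square and a unit. If $c$ is itself a unit, then $\overline{c}\in H$.
\end{lemma}

\begin{proof}
Let $e\in\cE_0$. The element $t_e$ is one of the coefficients $b_i$, so $t_e\form{1,c}$ is a subform of $q$ by Lemma \ref{lempfister}(2). By Witt cancellation, the diagonal form obtained by deleting the coefficient $t_e$ represents $ct_e$. The first assertion now follows from \eqref{eqvalues}. If $c$ is a unit, then \eqref{eqvalues} also gives
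\begin{equation}\label{eqc}
\overline{c}\in H_e\oplus\bigoplus_{f\in\cE_0\setminus\{e\}}t_et_fN .
\end{equation}
The sum of $N$ and all the spaces $t_et_fN$, indexed by the two-element subsets of $\cE_0$, is direct. Since $|\cE_0|\geq 3$, each such subset omits some $g\in\cE_0$. Applying \eqref{eqc} with $g$ in place of $e$ shows that the corresponding component of $\overline{c}$ is zero. Hence $\overline{c}\in N$, and \eqref{eqc} gives $\overline{c}\in H_e$ for every $e\in\cE_0$.
\end{proof}

We now use the valuation $w$. For $z\in N^*$, the non-zero terms $z_ux^u$ have distinct values. Let $\ell(z)\in U$ be the index of the term of least value. Then $w(z)\equiv w(x^{\ell(z)})$ modulo $2\Gamma$, so that $\ell\colon N^*\to U$ is a group homomorphism.

\begin{lemma}\label{lemleading}
If $M$ is a $\kappa^2$-subspace of $N$, then $\ell(M\setminus\{0\})$ has exactly $\dim_{\kappa^2}M$ elements.
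\end{lemma}

\begin{proof}
Elements with distinct images under $\ell$ have distinct values in $\Gamma/2\Gamma$, so they are linearly independent over $\kappa^2$. This gives the upper bound. For the lower bound, let $u\in\ell(M\setminus\{0\})$. The subspace $M'=\{z\in M:z_u=0\}$ has codimension $1$ in $M$, and $u\notin\ell(M'\setminus\{0\})$. We conclude by induction on the dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmexact}]
Suppose that $\pi=\form{1,a_1}\otimes\dots\otimes\form{1,a_r}$ divides $q$. By Lemma \ref{lembinary}, we may assume that the $a_i$ are units. For every non-empty $I\subseteq\{1,\dots,r\}$, put $a_I=\prod_{i\in I}a_i$. The form $\form{1,a_I}$ divides $\pi$, and hence $q$. By the same lemma, the $\kappa^2$-span $M$ of all the $\overline{a_I}$ is contained in $H$.

Let $R=\kappa^2(\overline{a_1},\dots,\overline{a_r})=\kappa^2+M$, a subfield of $N$. We claim that $[R:\kappa^2]=2^r$. If not, then some $\overline{a_i}$ lies in $R'=\kappa^2(\overline{a_1},\dots,\overline{a_{i-1}})$. This gives
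$$\overline{a_i}^{\,2}\in\overline{a_i}R'\subseteq M\subseteq H_0,$$
which is impossible because $H_0\cap\kappa^2=0$. The claim follows, and so $\dim_{\kappa^2}M=2^r-1$.

By Lemma \ref{lemleading}, the subgroup $V=\ell(R^*)$ of $U$ has $2^r$ elements, and its subset $\ell(M\setminus\{0\})$ has $2^r-1$ elements. By \eqref{eqH}, this subset is disjoint from $\cE_0=\cE\cup\{0\}$. It must therefore be $V\setminus\{0\}$. Thus $V$ is an $r$-dimensional subspace of $U$ disjoint from $\cE$.
\end{proof}

\section{Further results: three Pfister forms}\label{sectriple}

In this section, $F$ is any field of characteristic $\neq 2$. We first draw two consequences from Theorem \ref{thmtriple}, and then prove it.

\subsection{A positive answer for three summands}

\begin{corollary}\label{corthree}
Let $p$ and $q$ be anisotropic forms over $F$ with $\dim p>2^s$. Suppose that $q$ is Witt equivalent to a sum of at most three scaled Pfister forms, each of which is hyperbolic over $F(p)$. Then $q$ is divisible by an $(s+1)$-fold Pfister form.
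\end{corollary}

\begin{proof}
We may assume that $q\neq 0$ and that $p$ represents $1$. Discard the hyperbolic summands, and list the remaining Pfister forms as $\tau_1,\tau_2,\tau_3$, with repetitions if necessary. Each $\tau_i$ contains $p$. The form in Theorem \ref{thmtriple} therefore contains $p\otimes\form{1,t,-(1+t)}$, and so has Witt index at least $\dim p>2^s$. Hence the $\tau_i$ have a common $(s+1)$-fold Pfister divisor $\pi$. Then $q$ is hyperbolic over $F(\pi)$, and Lemma \ref{lempfister}(1) applies.
\end{proof}

Witt indices do not change under extensions of odd degree, so Theorem \ref{thmtriple} also gives the following.

\begin{corollary}
If three anisotropic Pfister forms over $F$ have a common $r$-fold Pfister divisor over an extension of odd degree, then they have one over $F$.
\end{corollary}

\subsection{Proof of Theorem \ref{thmtriple}}
Let $\pi$ be a common $r$-fold Pfister divisor of the $\tau_i$. By Lemma \ref{lempfister}(2), we can write $\tau_i\simeq\pi\perp\varphi_i$ with $\varphi_i$ divisible by $\pi$. By Lemma \ref{lempfister}(1) and the maximality of $r$:
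\begin{equation}\label{eqmax}
\text{there is no $c\in F^*$ such that $\pi\perp\form{c}$ is a subform of all three $\tau_i$.}
\end{equation}
In particular, the $\varphi_i$ have no common non-zero value. Put $\psi=\varphi_1\perp t\varphi_2\perp-(1+t)\varphi_3$. Since $\form{1,t,-(1+t)}\simeq\form{1,-1,t(1+t)}$, we have
$$\tau_1\perp t\tau_2\perp-(1+t)\tau_3\ \simeq\ \pi\otimes\form{1,-1}\ \perp\ t(1+t)\pi\ \perp\ \psi.$$
We must show that $t(1+t)\pi\perp\psi$ is anisotropic. Suppose that it is isotropic. We will contradict \eqref{eqmax} in four steps.

\medskip\noindent{\it Step 1: a common binary subform.}
The non-zero values of $\pi_{F(t)}$ are similarity factors of $\psi$, so $\form{t(1+t)}\perp\psi$ is isotropic. Hence $\form{1,t,-(1+t)}\perp\psi$ has Witt index at least $2$. With $\sigma_i=\form{1}\perp\varphi_i$, this last form is the pencil $(\sigma_1-\sigma_3)+t(\sigma_2-\sigma_3)$ on the direct sum of the spaces of the $\sigma_i$. By Theorem \ref{thmAmer}, the three forms $\sigma_i$ agree on a $2$-dimensional subspace of that direct sum.

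Choose a basis of this subspace, with components $(\lambda_i,u_i)$ and $(\mu_i,v_i)$ in the space of $\sigma_i$. Here $\lambda_i,\mu_i\in F$, and $u_i,v_i$ are vectors of $\varphi_i$. Writing $B_i$ for the bilinear form of $\varphi_i$, the scalars
\begin{equation}\label{eqgram}
A=\lambda_i^2+\varphi_i(u_i),\qquad\beta=\lambda_i\mu_i+B_i(u_i,v_i),\qquad C=\mu_i^2+\varphi_i(v_i)
\end{equation}
do not depend on $i$. Since the $\sigma_i$ are anisotropic, $A\neq 0$.

We claim that the three points $(\lambda_i,\mu_i)\in F^2$ do not lie on a line. If they do, we can change the basis so that $\lambda_1=\lambda_2=\lambda_3$. The values $\varphi_i(u_i)$ are then equal, hence zero, so $u_i=0$ and $\lambda_i\neq 0$. Now \eqref{eqgram} gives $\mu_1=\mu_2=\mu_3$, and then $v_i=0$ in the same way. The two basis vectors are thus proportional, which is absurd.

\medskip\noindent{\it Step 2: a polynomial represented by $\varphi_i$.}
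Let $P$ be the space of $\pi$, with bilinear form $B$. Fix $\mathbf{1}\in P$ with $\pi(\mathbf{1})=1$, and put $P'=\mathbf{1}^\perp$. We claim that there is a vector $\zeta_i\in P$ with $B(\mathbf{1},\zeta_i)=B_i(u_i,v_i)$ such that
$$f_i(y)=\varphi_i(u_i)\,\pi(y)+2B(y,\zeta_i)+\varphi_i(v_i)$$
is a value of $\varphi_i$, possibly zero, for every vector $y$ of $\pi$ over every extension of $F$.

If $u_i=0$, take $\zeta_i=0$. Otherwise, Lemma \ref{lempfister}(2) and Witt's extension theorem give an isometric embedding $\iota$ of $\varphi_i(u_i)\pi$ in $\varphi_i$ with $\iota(\mathbf{1})=u_i$. Define $\zeta_i$ by $B(y,\zeta_i)=B_i(\iota(y),v_i)$. Then $f_i(y)=\varphi_i(\iota(y)+v_i)$, as required.

By \eqref{eqgram}, we can write $\zeta_i=(\beta-\lambda_i\mu_i)\mathbf{1}+\xi_i$ with $\xi_i\in P'$.

\medskip\noindent{\it Step 3: a correction represented by $\pi$.}
Since the points $(\lambda_i,\mu_i)$ are not collinear, there are $\gamma,\delta,\xi\in P'$ such that
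\begin{equation}\label{eqlinear}
\xi_i+\lambda_i\delta-\mu_i\gamma=\xi\qquad(i=1,2,3).
\end{equation}
There is also a vector $\omega\in P'$, orthogonal to $\gamma$ and $\delta$, with
$$\pi(\omega)=\pi(\gamma)\pi(\delta)-B(\gamma,\delta)^2.$$
Indeed, if $\gamma$ and $\delta$ are linearly dependent, take $\omega=0$. Otherwise $\mathbf{1},\gamma,\delta$ span a subform $\form{1,g,h}$ of $\pi$, where $gh$ equals the right-hand side up to a square. By Lemma \ref{lempfister}, $\pi$ contains $\form{1,g,h,gh}$, and $\omega$ exists by Witt cancellation.

Now put
$$a_i=\lambda_i^2+\pi(\gamma),\qquad c_i=\mu_i^2+\pi(\delta),\qquad\eta_i=\big(\lambda_i\mu_i+B(\gamma,\delta)\big)\mathbf{1}+\lambda_i\delta-\mu_i\gamma+\omega .$$
Direct expansion gives
\begin{equation}\label{eqeta}
\pi(\eta_i)=a_ic_i\qquad\text{and}\qquad B(\eta_i,\lambda_i\mathbf{1}-\gamma)=\mu_ia_i .
\end{equation}
Consider the polynomial
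$$g_i(y)=a_i\pi(y)+2B(y,\eta_i)+c_i.$$
Note that $a_i=\pi(\lambda_i\mathbf{1}+\gamma)$ and $c_i=\pi(\mu_i\mathbf{1}+\delta)$. If $a_i\neq 0$, then $g_i(y)=a_i\pi(y+\eta_i/a_i)$ by \eqref{eqeta}. If $a_i=0$, then $\eta_i=0$ by anisotropy, and $g_i(y)=c_i$. In both cases, $g_i(y)$ is a value of $\pi$, possibly zero.

\medskip\noindent{\it Step 4: a common subform of dimension $2^r+1$.}
By \eqref{eqgram} and \eqref{eqlinear}, the sum
$$f_i(y)+g_i(y)=\big(A+\pi(\gamma)\big)\pi(y)+2B\big(y,(\beta+B(\gamma,\delta))\mathbf{1}+\xi+\omega\big)+C+\pi(\delta)$$
does not depend on $i$. Its leading coefficient $a=A+\pi(\gamma)$ equals $\pi(\lambda_i\mathbf{1}+\gamma)+\varphi_i(u_i)$. This is the value of $\tau_i$ at a non-zero vector, so $a\in D(\tau_i)$ for each $i$. Completing the square, we can write
$$f_i(y)+g_i(y)=a\pi(y-y_0)+c\qquad\text{with }y_0\in P,\ c\in F.$$

Suppose that $c=0$. Then $f_i(y_0)+g_i(y_0)=0$, and the anisotropy of $\tau_i\simeq\pi\perp\varphi_i$ forces $g_i(y_0)=0$. If $a_i\neq 0$, this means that $y_0=-\eta_i/a_i$, and \eqref{eqeta} gives
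$$\mu_i+\lambda_iB(y_0,\mathbf{1})-B(y_0,\gamma)=0 .$$
If $a_i=0$, then also $c_i=g_i(y_0)=0$. So $\lambda_i=\mu_i=0$ and $\gamma=0$, and the same equation holds. The three points $(\lambda_i,\mu_i)$ therefore lie on a line, contrary to Step 1.

Hence $c\neq 0$. By Steps 2 and 3, each $\tau_i$ represents $a\pi(y-y_0)+c$ for generic $y$. By Theorem \ref{thmCP}, it contains $a\pi\perp\form{c}$. Since $a$ is a similarity factor of $\tau_i$, it also contains $\pi\perp\form{ac}$. This contradicts \eqref{eqmax}, and the theorem is proved.\qed

\begin{remarks}
(1) In terms of linkage, three Pfister forms with a common subform of dimension $>2^s$ have a common $(s+1)$-fold divisor, while six such forms need not (Corollary \ref{corsix}). We do not know what happens for four or five forms.

(2) Our counterexamples depend on a valuation with residue characteristic $2$, which does not exist on a field of odd characteristic. We do not settle Question \ref{question} for such fields.
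\end{remarks}

\begin{thebibliography}{99}

\bibitem{Amer} M.~Amer, \emph{Quadratische Formen \"uber Funktionenk\"orpern}, Dissertation, Mainz, 1976.

\bibitem{AP} J.~K.~Arason and A.~Pfister, \emph{Beweis des Krullschen Durchschnittsatzes f\"ur den Wittring}, Invent. Math. \textbf{12} (1971), 173--176.

\bibitem{Becher} K.~J.~Becher, \emph{Triple linkage}, Ann. K-Theory \textbf{3} (2018), 369--378.

\bibitem{Chapman} A.~Chapman, \emph{Common slots of bilinear and quadratic Pfister forms}, arXiv:1712.10178.

\bibitem{CDL} A.~Chapman, A.~Dolphin and D.~B.~Leep, \emph{Triple linkage of quadratic Pfister forms}, arXiv:1706.04929.

\bibitem{CT} A.~Chapman and J.-P.~Tignol, \emph{Linkage of Pfister forms over $\mathbb{C}(x_1,\dots,x_n)$}, arXiv:1903.02776.

\bibitem{CTL} J.-L.~Colliot-Th\'el\`ene and M.~Levine, \emph{Une version du th\'eor\`eme d'Amer et Brumer pour les z\'ero-cycles}, arXiv:0911.4644.

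\bibitem{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS Colloquium Publications 56, 2008.

\bibitem{EL} R.~Elman and T.~Y.~Lam, \emph{Pfister forms and $K$-theory of fields}, J. Algebra \textbf{23} (1972), 181--213.

\bibitem{EP} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem{Fitzgerald1} R.~W.~Fitzgerald, \emph{Function fields of quadratic forms}, Math. Z. \textbf{178} (1981), 63--76.

\bibitem{Fitzgerald2} R.~W.~Fitzgerald, \emph{Witt kernels of function field extensions}, Pacific J. Math. \textbf{109} (1983), 89--106.

\bibitem{GLL} O.~Gabber, Q.~Liu and D.~Lorenzini, \emph{The index of an algebraic variety}, Invent. Math. \textbf{192} (2013), 567--626.

\bibitem{Hoffmann} D.~W.~Hoffmann, \emph{Isotropy of quadratic forms over the function field of a quadric}, Math. Z. \textbf{220} (1995), 461--476.

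\bibitem{HI} D.~W.~Hoffmann and O.~T.~Izhboldin, \emph{Embeddability of quadratic forms in Pfister forms}, Indag. Math. \textbf{11} (2000), 219--237.

\bibitem{Lam} T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Graduate Studies in Mathematics 67, AMS, 2005.

\bibitem{Leep} D.~B.~Leep, \emph{The Amer--Brumer theorem over arbitrary fields}, preprint, University of Kentucky.

\bibitem{OVV} D.~Orlov, A.~Vishik and V.~Voevodsky, \emph{An exact sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. \textbf{165} (2007), 1--13.

\bibitem{Scully1} S.~Scully, \emph{Hyperbolicity and near hyperbolicity of quadratic forms over function fields of quadrics}, arXiv:1609.07100.

\bibitem{Scully2} S.~Scully, \emph{Quasilinear quadratic forms and function fields of quadrics}, arXiv:1710.09692.

\bibitem{Totaro} B.~Totaro, \emph{Birational geometry of quadrics}, Bull. Soc. Math. France \textbf{137} (2009), 253--276.

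\bibitem{Vishik} A.~Vishik, \emph{Varieties and pure symbols}, arXiv:2509.00592.

\end{thebibliography}

\end{document}
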